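\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\bC}{\mathbf C}
\newcommand{\tW}{\widetilde W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Primitive ideals and super duality]{Primitive ideals and super duality for the ortho-symplectic Lie superalgebras}
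\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J(f)$ be the annihilator of the simple highest weight $\osp(d|2n)$-module attached to an arbitrary complex weight $f$. We associate to $f$ an explicit weight $\hat f$ of an orthogonal Lie algebra of large rank. For odd $d$, we show that $J(f)\subseteq J(g)$ if and only if $J(\hat f)\subseteq J(\hat g)$. This expresses all inclusions through the classical Kazhdan--Lusztig left order, and it classifies the primitive ideals by Young tableaux and domino tableaux. For even $d$, we prove the same comparison up to the diagram automorphism.
\end{abstract}

\maketitle

\section{Introduction}

The primitive ideals of the enveloping algebra of a complex semisimple Lie algebra are the annihilators of the simple highest weight modules \cite{Du}. By work of Joseph and Vogan, the inclusions between them are governed by the Kazhdan--Lusztig left order (see \cite{Ja, Vo}). In the classical types, the ideals are classified by Young tableaux and domino tableaux (see \cite{BV, Ga}).

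Musson \cite{Mu1} extended the first of these results to the classical simple Lie superalgebras. It remains to decide when two highest weights give the same ideal, and when one ideal is contained in another. The first question was answered by Letzter \cite{Le} in type I, and both were answered by Musson \cite{Mu2} for $\osp(1|2n)$. The inclusions for $\gl(m|n)$ were determined in \cite{CMu, Co}.

Less is known for $\osp(d|2n)$. Coulembier and Mazorchuk \cite{CM} answered both questions for weights far from the walls of the Weyl chambers. Coulembier \cite{Co} showed that all inclusions are generated by passing to composition factors of twisted simple modules. His criterion takes the simple characters as input, and \cite{BW, Bao} give an algorithm for those at integer and half-integer weights. As far as we know, no classification of the primitive ideals has been obtained for $d\ge3$ and $n\ge 1$. This paper addresses that problem, for all complex weights.

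Let $\fg=\osp(d|2n)$ with $n\ge1$. We record a $\rho$-shifted highest weight as a word $f=(f_1,\ldots,f_r)$ of complex numbers, with each position even or odd (see Section~\ref{osp}). Let $J(f)$ be the annihilator in $U(\fg)$ of the corresponding simple module, and let $\|f\|=\max_i|\re f_i|$. Given an integer $R\ge\|f\|$, form a longer word $\hat f$ by keeping the even letters and replacing each odd letter $x$ by the decreasing list of the numbers
\begin{equation}\label{hat}
y\in x+\Z\quad\text{with}\quad |\re y|\le R,\quad y\ne x .
\end{equation}
If $\hat f$ has length $N$, we regard it as a $\rho$-shifted weight of $\so_{2N+1}$ for odd $d$, and of $\so_{2N}$ for even $d$. Put $b=\max(d,2n)$.

\begin{thm}[Theorem~\ref{Main}]\label{main1}
Let $R\ge\max(\|f\|,\|g\|)+b$.
\begin{enumerate}[\normalfont(i)]
\item If $d$ is odd, then $J(f)\subseteq J(g)$ if and only if $\hat f$ and $\hat g$ have the same length and $J(\hat f)\subseteq J(\hat g)$.
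\item If $d$ is even, the same holds when the ideals on both sides are taken up to the diagram automorphisms.
\end{enumerate}
\end{thm}

Our strategy is the one that Cao, Cheong and Lam \cite{CCL} use for Gaudin algebras: two superalgebras are placed inside a larger one, and information is carried between them by truncation functors and odd reflections. This method comes from super duality \cite{CL, CLW1}, and its iteration comes from \cite{CLW2}. We use it to show that $f\mapsto\hat f$ preserves decomposition numbers (Theorem~\ref{decomp}). For integer and half-integer weights, that statement is essentially contained in \cite{BW, Bao}. The idea of trading an odd coordinate for an even block with one missing entry is due to \cite{BLW}.

Equality of decomposition numbers is not enough to compare ideals, because the orthogonal Lie algebra has a much larger Weyl group than $\fg$. The main new point is that the extra Weyl group elements create no extra inclusions. By classical invariant theory they contribute only tensor contractions, and these vanish on the classes of projective modules. For $\gl(m|n)$, the link between projective modules and traceless tensors appears in \cite{HPS}.

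\begin{thm}[Theorem~\ref{tableaux}]\label{main2}
Let $d$ be odd and $R\ge\max(\|f\|,\|g\|)+b$. There is an explicit invariant $\mathbf Q_R(f)$, consisting of the letters of $\hat f$ up to order and sign together with a family of Young and domino tableaux, such that $J(f)=J(g)$ if and only if $\mathbf Q_R(f)=\mathbf Q_R(g)$.
\end{thm}

For even $d$, our result falls short of a full classification: we have no tableau rule that separates a primitive ideal from its image under the diagram automorphism. Remark~\ref{even} gives a finite test for this and shows that the orthogonal Lie algebra cannot always see the difference.

The paper is arranged as follows. Section~\ref{Pre} collects material on characters, twisting functors and Kazhdan--Lusztig polynomials. Section~\ref{Prim} translates inclusions of primitive ideals into statements about characters. Section~\ref{Trunc} compares decomposition numbers. Theorem~\ref{main1} is proved in Section~\ref{pf}, and Theorem~\ref{main2} in Section~\ref{Tab}.

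\medskip
\noindent{\bf Notations.} The ground field is $\C$. Modules over a Lie superalgebra are modules over its enveloping algebra, with the $\Z_2$-grading ignored. Numbers in one coset of $\Z$ are ordered by their real parts.

\section{Preliminaries}\label{Pre}

In this section and the next we allow $n=0$, so that the results also apply to orthogonal Lie algebras.

\subsection{The ortho-symplectic Lie superalgebra}\label{osp}
Let $d=2m$ or $2m+1$, and let $r=m+n$. Let $\fg_0$ be the even part of $\fg=\osp(d|2n)$, and let $\fh$ be the standard Cartan subalgebra. A \emph{parity sequence} $\bs=(s_1,\ldots,s_r)$ consists of $m$ zeros and $n$ ones. It prescribes a shuffle $\ep_1,\ldots,\ep_r$ of the standard even and odd basis vectors of $\fh^*$, with $(\ep_i,\ep_j)=(-1)^{s_i}\delta_{ij}$. The positive roots are $\ep_i\pm\ep_j$ for $i<j$, $2\ep_i$ for $s_i=1$, and, if $d$ is odd, all $\ep_i$. The even positive roots do not depend on $\bs$. The Weyl vector $\rho=\rho_0-\rho_1$ satisfies
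\begin{equation}\label{rho}
(\rho,\ep_i)=\tfrac12(-1)^{s_i}+\sum_{j>i}(-1)^{s_j}-\kappa,
\end{equation}
where $\kappa=0$ for odd $d$ and $\kappa=\frac12$ for even $d$.

We identify $f\in\fh^*$ with the \emph{word} $(f_1,\ldots,f_r)$, where $f_i=(f,\ep_i)$. The \emph{letter} $f_i$ is even or odd according to $s_i$. The \emph{pattern} of $f$ is the sequence of cosets $(f_i+\Z)_i$.

Let $\OO$ be the category of $\fg$-modules whose restrictions lie in the BGG category of $\fg_0$. Let $M(f)$ and $L(f)$ be the Verma module and the simple module of highest weight $f-\rho$, and let $J(f)=\operatorname{Ann}L(f)$. For any fixed $\bs$, the $J(f)$ exhaust the primitive ideals of $U(\fg)$ by \cite{Mu1}. We write $M_0(\nu)$ for the Verma module over $\fg_0$ of highest weight $\nu-\rho_0$.

Suppose $\bs'$ arises from $\bs$ by changing an adjacent pair $(0,1)$ into $(1,0)$. The \emph{odd reflection} rule (see \cite[Chapter 1]{CW}) reads
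\begin{equation}\label{odd}
L^{\bs}(\ldots,z,x,\ldots)\cong
\begin{cases}
L^{\bs'}(\ldots,x,z,\ldots)&\text{if }z\ne x,\\
L^{\bs'}(\ldots,x+1,x+1,\ldots)&\text{if }z=x.
\end{cases}
\end{equation}
The modules $M^{\bs}(\ldots,z,x,\ldots)$ and $M^{\bs'}(\ldots,x,z,\ldots)$ always have the same character.

Let $W$ be the Weyl group of $\fg_0$. Let $\tW$ be the group generated by all sign changes of letters and all permutations of letters of equal parity. If $d$ is odd or zero, then $\tW=W$, and we put $\sigma=1$. Otherwise $\tW=W\rtimes\langle\sigma\rangle$, where $\sigma$ changes the sign of the last even letter. It lifts to the diagram automorphism $\sigma$ of $\fg$, which preserves $\OO$. We define
$$
f\preceq g\qquad\text{if}\qquad J(f)\subseteq J(g)\ \text{ or }\ \sigma J(f)\subseteq J(g).
$$

Sometimes we single out disjoint sets of consecutive even positions, called \emph{blocks}. A word $\xi$ is \emph{block-dominant} if consecutive letters within each block decrease by positive integers. This holds exactly when $L(\xi)$ is locally finite over the general linear subalgebras of the blocks. In that case we write $\Delta(\xi)$ for the parabolic Verma module. In the Grothendieck group,
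\begin{equation}\label{parab}
[\Delta(\xi)]=\sum_{\tau}\sgn(\tau)[M(\tau\xi)],
\end{equation}
where $\tau$ runs over the permutations within blocks.

\subsection{Characters and twisting functors}
Let $D_0=\prod(e^{\alpha/2}-e^{-\alpha/2})$ and $D_1=\prod(e^{\alpha/2}+e^{-\alpha/2})$, where the products are over the even and the odd positive roots, respectively. The character of a module in $\OO$ has the form $\phi/D_0$ with $\phi$ in the group ring of $\fh^*$. We identify the class $[M]$ with this character, and we let $w\in\tW$ act by $w*(\phi/D_0)=w(\phi)/D_0$. Since $[M(f)]=e^fD_1/D_0$ and $D_1$ is $\tW$-invariant,
$$
w*[M(f)]=[M(wf)],\qquad w*[M_0(\nu)]=[M_0(w\nu)].
$$
Also, $\sigma*[M]$ is the class of the twist of $M$ by $\sigma$.

Let $w\in W$, and let $\fa$ be the span of the root vectors $F_1,\ldots,F_k$ of weights $-\beta$, where $\beta$ is even and positive and $w\beta$ is negative. Suppose that $\fa$ is abelian. The Ore localizations of $M\in\OO$ form a \v Cech complex of $\fg$-modules
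$$
M\longrightarrow\bigoplus_iM_{F_i}\longrightarrow\cdots\longrightarrow M_{F_1\cdots F_k}.
$$
Let $H^j_w(M)$ be its $j$th cohomology, twisted by an inner automorphism that induces $w$. These functors form long exact sequences and commute with direct limits. They vanish for $j<k$ on free $U(\fa)$-modules. The functor $H^k_w$ is Arkhipov's twisting functor (cf.\ \cite[Section 5]{CM}).

\begin{lem}\label{twist}
Each $H^j_w(M)$ lies in $\OO$ and is annihilated by $\operatorname{Ann}M$. Moreover, $w*[M]=\sum_j(-1)^{k-j}[H^j_w(M)]$.
\end{lem}

\begin{proof}
A two-sided ideal is stable under $\operatorname{ad}F_i$. Hence, if it annihilates $M$, it annihilates the localizations of $M$. It is also stable under inner automorphisms. This proves the assertion on annihilators.

The other assertions concern only restrictions to $\fg_0$, and there every module has a finite resolution by modules with Verma flags. For $M_0(\nu)$, only $H^k_w$ is nonzero. It has a central character, and a PBW basis shows that it has the character of $M_0(w\nu)$. The lemma follows.
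\end{proof}

Applying the lemma to simple reflections, we see that $\tW$ acts on the Grothendieck group of $\OO$. We write
$$
w*[L(f)]=\sum_gc_{gf}(w)[L(g)].
$$
If $c_{gf}(w)\ne0$, then $g$ and $wf$ have the same pattern. Recall that $b=\max(d,2n)$.

\begin{lem}\label{norm}
If $[M(f):L(g)]\ne0$ or $f\preceq g$, then $\big|\|f\|-\|g\|\big|\le b$.
\end{lem}

\begin{proof}
Over $\fg_0$, the module $M(f)$ is filtered by modules $M_0(f+\gamma)$, where $e^\gamma$ is a monomial of $D_1$. Each such $\gamma$, including $\rho_1$, has $\|\gamma\|\le b/2$. Under either hypothesis, the annihilator of $M(f)$ in the center of $U(\fg_0)$ kills $L(g)$, up to a twist by $\sigma$. Evaluating on the highest weight vector gives $g+\rho_1\in\tW(f+\gamma)$ for some $\gamma$.
\end{proof}

\subsection{Orthogonal Lie algebras}\label{KL}
In this subsection $n=0$, and some blocks are fixed. For a word $\xi$, let $W_\xi$ be its integral Weyl group, a Coxeter group with length function $l$. It preserves the pattern of $\xi$. Let $\xi^-$ be the antidominant element of $W_\xi\xi$, and let $y(\xi)$ be the shortest element with $y(\xi)\xi^-=\xi$.

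We use the Kazhdan--Lusztig theorem for arbitrary weights (see \cite[7.9, 8.4, 13.13]{Hu}) in the following form. For $y\in W_\xi$,
\begin{equation}\label{KLf}
\sum_{x\in W_\xi}(-1)^{l(x)}P_{x,y}(1)[M(x\xi^-)]=
\begin{cases}
(-1)^{l(y)}[L(y\xi^-)]&\text{if }y=y(y\xi^-),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $\mathbf a$ be the average of the elements $\sgn(\tau)\tau$ over all permutations $\tau$ within blocks.

\begin{lem}\label{pos}
Let $\eta$ be block-dominant, and suppose that $c_{\eta\xi}(w)\ne0$ for some $w\in\tW$. Then there is $u\in\Z\tW$ such that $u*[L(\xi)]$ involves only words with the pattern of $\eta$, and $[L(\eta)]$ occurs in $\mathbf au*[L(\xi)]$.
\end{lem}

\begin{proof}
Put $B_\zeta=(-1)^{l(y(\zeta))}[L(\zeta)]$. Let $s$ be a simple reflection of $W$. If $s\in W_\zeta$, then $s$ is simple in $W_\zeta$. In that case \eqref{KLf} and the multiplication formula of \cite{KL} show that $(1-s)*B_\zeta$ is a nonnegative combination of the $B$'s. If $s\notin W_\zeta$, or if $s=\sigma$, then conjugation by $s$ is an isomorphism of Coxeter groups $W_\zeta\to W_{s\zeta}$, and $s*B_\zeta=B_{s\zeta}$.

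Write $w$ as a product of simple reflections and $\sigma$, and apply it to $B_\xi$ one factor at a time. Replace each reflection that is integral at its stage by $1-(1-s)$, and expand. Some term $u$ has the property that $B_\eta$ occurs in $u*B_\xi$. The vector $u*B_\xi$ has nonnegative coefficients and involves a single pattern.

Let $\pi$ be the product of the elements $\frac12(1-s)$ over the simple reflections within blocks. These are orthogonal projections in the regular representation of a finite group, so $\pi^j\to\mathbf a$ as $j\to\infty$. The reflections are integral for the pattern of $\eta$. Hence $\mathbf a$ acts by a nonnegative matrix on the $B$'s with that pattern. Since $\mathbf a*B_\eta=B_\eta$, the lemma follows.
\end{proof}

Fix $R>0$, and call a letter $x$ \emph{large} if $|\re x|>R$. Let $\xi^\flat$ be the word obtained from $\xi$ by deleting its large letters. It is a weight of a smaller orthogonal Lie algebra of the same type.

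\begin{lem}\label{delete}
Let $\xi$ and $\eta$ be block-dominant words that have the same large letters in the same positions. Then $[\Delta(\eta):L(\xi)]=[\Delta(\eta^\flat):L(\xi^\flat)]$.
\end{lem}

\begin{proof}
For a word $\zeta$, let $\beta(\zeta)$ be the real vector obtained by replacing each large letter by its real part and each other letter by $0$. The function applied to the real parts is odd and weakly increasing. Therefore $\beta$ commutes with $W$, and $\beta(\xi^-)$ is antidominant for $W_\xi$. Its stabilizer is thus a standard parabolic subgroup $W_K\subseteq W_\xi$.

An integral root orthogonal to $\beta(\xi^-)$ either involves no large letter, or involves only large letters and is orthogonal to $\xi^-$. Accordingly $W_K=W_1\times W_2$, where $W_2$ fixes $\xi^-$.

Let $\Omega$ be the set of words in $W_\xi\xi$ that have the same large letters as $\xi$ in the same positions. Then $\Omega=zW_K\xi^-=zW_1\xi^-$, where $z$ is shortest in $zW_K$. Since $z$ preserves the positivity of the roots of $W_K$, conjugation by $z$ identifies the Coxeter groups $W_1$ and $W_{\xi^\flat}$, and $(z\xi^-)^\flat=(\xi^\flat)^-$. So $\flat$ maps $\Omega$ bijectively onto $W_{\xi^\flat}\xi^\flat$. It respects block-dominance, because the large letters stand at the ends of the blocks. If $\eta\notin\Omega$, then both multiplicities vanish.

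Write $[L(\zeta)]=\sum_{\zeta'}a(\zeta',\zeta)[M(\zeta')]$. The stabilizer of $\xi^-$ lies in $W_K$, and $P_{zx,zy}=P_{x,y}$ for $x,y\in W_K$ (see \cite[9.10]{Lu}). Hence \eqref{KLf} gives
$$
a(\zeta',\zeta)=a(\zeta'^\flat,\zeta^\flat)\qquad\text{for }\zeta,\zeta'\in\Omega.
$$
By \eqref{parab}, the restriction of the matrix $a$ to block-dominant words is inverse to the matrix of parabolic decomposition numbers. Both matrices are unitriangular for the Bruhat order. The set $\Omega$ is convex, because the map $W_\xi\to W_\xi/W_K$ preserves that order. Thus restriction to $\Omega$ commutes with inversion.
\end{proof}

\section{Primitive ideals and characters}\label{Prim}

\subsection{A criterion for inclusion}
The next proposition is due to Joseph and Vogan for Lie algebras (see \cite{Vo}). For superalgebras it is a form of the main theorem of \cite{Co}. We include a proof along the classical lines.

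We need two facts about Harish-Chandra bimodules over $\fg_0$ (see \cite{BG} and \cite[Chapter 6]{Ja}). Let $\mathcal L(M,M')$ be the bimodule of $\operatorname{ad}\fg_0$-finite linear maps $M\to M'$. Let $P$ be the group of weights of finite-dimensional $\fg_0$-modules.

\begin{enumerate}[\normalfont(a)]
\item Let $\xi$ be regular and dominant. Then $\mathcal F_\xi=\mathcal L(M_0(\xi),-)$ is an equivalence from the modules in the BGG category with weights in $\xi-\rho_0+P$ to the Harish-Chandra bimodules on which the center acts from the right by $\chi_\xi$. Its inverse is $-\otimes_{U(\fg_0)}M_0(\xi)$.
\item For $\nu-\xi\in P$, the class $\Theta(\xi,\nu)$ of $\mathcal L(M_0(\xi),M_0(\nu)^\vee)$ satisfies $\Theta(w\xi,w\nu)=\Theta(\xi,\nu)$ for all $w\in W$. Tensoring on the right with a finite-dimensional module $E$ sends it to $\sum_\eta\Theta(\xi+\eta,\nu)$, where $\eta$ runs over the weights of $E^*$ with multiplicities.
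\end{enumerate}
Tensoring a bimodule $X$ on the right means forming $X\otimes E$, with the left action on $X$ alone and the right action $(x\otimes e)a=xa\otimes e-x\otimes ae$ for $a\in\fg_0$.

\begin{prop}\label{crit}
We have $J(f)\subseteq J(g)$ if and only if $c_{gf}(w)\ne0$ for some $w\in W$. Consequently, $f\preceq g$ if and only if $c_{gf}(w)\ne0$ for some $w\in\tW$.
\end{prop}

\begin{proof}
The ``if'' part follows by writing $w$ as a product of simple reflections and applying Lemma~\ref{twist}.

Suppose that $J(f)\subseteq J(g)$, and put $U=U(\fg)$. Both functors in (a) carry left $U$-actions along. So (a) remains true for $U$-modules and $(U,U(\fg_0))$-bimodules. Choose regular dominant $\xi$ and $\xi'$ in the appropriate cosets of $P$. Then $X=\mathcal F_\xi L(f)$ and $X'=\mathcal F_{\xi'}L(g)$ are simple $(U,U(\fg_0))$-bimodules, with left annihilators $J(f)$ and $J(g)$.

Choose finite-dimensional $\operatorname{ad}\fg_0$-stable subspaces $E\subseteq X$ and $E'\subseteq X'$ that generate $X$ as a right module and $X'$ as a left module. The maps
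$$
U/J(f)\to X\otimes E^*,\quad u\mapsto(e\mapsto ue),
\qquad
U/J(f)\otimes E'\to X',\quad u\otimes e'\mapsto ue',
$$
are bimodule homomorphisms. The first is injective and the second is surjective. Hence $X'$ is a subquotient of $X\otimes E^*\otimes E'$.

Take the summand of $X\otimes E^*\otimes E'$ with generalized right central character $\chi_{\xi'}$, and filter it by the powers of $\ker\chi_{\xi'}$. The sections have the form $\mathcal F_{\xi'}N_i$ with $N_i\in\OO$, and $L(g)$ is a composition factor of some $N_i$.

Write $[L(f)]=\sum_\nu a_\nu[M_0(\nu)]$. By (b), the class of the summand is
$$
\sum_{w\in W}n_w\sum_\nu a_\nu\Theta(\xi',w\nu),
$$
where $n_w$ is the multiplicity of the weight $w^{-1}\xi'-\xi$ in $E\otimes E'^*$. Therefore $\sum_i[N_i]=\sum_wn_w\,w*[L(f)]$, and $c_{gf}(w)\ne0$ for some $w$.
\end{proof}

\subsection{Traceless tensors}
Let $\T$ be the vector space with a basis $v_f$ indexed by all words. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form for which this basis is orthonormal, and let $\tW$ act by $wv_f=v_{wf}$. Define
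$$
p_g=\sum_h[M(h):L(g)]\,v_h .
$$
The sum is finite by Lemma~\ref{norm}. By BGG reciprocity, $p_g$ records the Verma flag of the projective cover of $L(g)$. The identity $w*[M(h)]=[M(wh)]$ gives
\begin{equation}\label{dual}
w^{-1}p_g=\sum_hc_{gh}(w)\,p_h\qquad\text{for }w\in\tW .
\end{equation}
Here only $h\preceq g$ contribute, so this sum is finite too.

\begin{lem}\label{traceless}
Fix an even position $i$, an odd position $j$, a sign $\pm$, a number $x_0$, and the letters in all other positions. Let $h(x)$ be the word with $\pm x$ in position $i$ and $x$ in position $j$. Then
$$
\sum_{x\in x_0+\Z}(-1)^{x-x_0}[M(h(x)):L(g)]=0 .
$$
\end{lem}

\begin{proof}
The words $h(x)$ form a line $h+\Z\alpha$, where $\alpha$ is an isotropic root and $(h,\alpha)=0$. Suppose first that $\alpha$ is simple for some parity sequence. Inducing a one-dimensional module from the minimal parabolic subalgebra of $\alpha$ gives a class $\mathsf n(h)$ with
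$$
[M(h)]=\mathsf n(h)+\mathsf n(h-\alpha).
$$
All isotropic roots are conjugate under $\tW$. Applying $w*$, we obtain such classes for every $\alpha$. By Lemma~\ref{norm} and Proposition~\ref{crit}, $[L(g)]$ occurs in $\mathsf n(h+t\alpha)$ for only finitely many $t\in\Z$. Hence the sum telescopes to zero.
\end{proof}

\section{Truncation functors and odd reflections}\label{Trunc}

We now replace odd letters by blocks, one at a time. Let $Y=\{c,c+1,\ldots,c+k\}$ with $c\in\C$ and $k\ge2$. For $x\in Y$, let $\bar x$ be the decreasing list of the elements of $Y\setminus\{x\}$. It fills a block of $k$ even positions.

\subsection{The first position}
The following lemma is the numerical form of super duality (cf.\ \cite{CLW1} and \cite[Section 2.2]{CCL}).

\begin{lem}\label{outer}
Consider the superalgebras $\osp(d|2n)$ and $\osp(d+2k|2n-2)$ with parity sequences $(1,\bv)$ and $(0^k,\bv)$. For $x,x'\in Y$ and any $u,u'\in\C^{r-1}$,
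$$
[M(x',u'):L(x,u)]=[\Delta(\bar x',u'):L(\bar x,u)].
$$
\end{lem}

\begin{proof}
For a superspace $E$, let $\fg_E$ be the ortho-symplectic superalgebra whose parity sequence consists of the parities of a basis of $E$, followed by $\bv$. The two algebras in the lemma correspond to $E=\C^{0|1}$ and $E=\C^{k|0}$. Let $\fu_E^-$ be the negative nilradical belonging to the Levi subalgebra $\fh+\gl(E)$. As a $\gl(E)$-module, it is a sum of copies of $\C$, $E^*$ and $\Lambda^2E^*$.

Fix $\vartheta\in\C$, and let $\C_\vartheta$ be the character $\vartheta\operatorname{str}$ of $\gl(E)$. For a partition $\pi$, let $\Delta_E(\pi,u)$ be the module parabolically induced from $S_\pi(E^*)\otimes\C_\vartheta$, with $u$ as the remaining letters. By \eqref{rho}, the $\rho$-shift of these letters does not depend on $E$. Let $L_E(\pi,u)$ be the simple quotient. Both modules are zero if the Schur functor $S_\pi$ vanishes on $E$.

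Tensor powers of $E^*$ are semisimple, with summands $S_\pi(E^*)$ (see \cite[Chapter 3]{CW}). Hence all composition factors of $\Delta_E(\pi,u)$ have the form $L_E(\pi',u')$.

Now take $E=\C^{k|1}=E'\oplus E''$, where $E'$ is $\C^{0|1}$ or $\C^{k|0}$. Let $h\in\gl(E)$ be the projection onto $E''$. For any subquotient $M$ of a module $\Delta_E(\pi,u)$, the eigenvalues of $h$ lie in $\vartheta\operatorname{str}(h)-\Z_{\ge0}$. Let $\mathfrak{tr}(M)$ be the eigenspace for $\vartheta\operatorname{str}(h)$. This truncation functor is exact. The centralizer of $h$ is $\fg_{E'}\oplus\gl(E'')$, and $\gl(E'')$ acts on $\mathfrak{tr}(M)$ by a character.

By the PBW theorem, $\mathfrak{tr}\,\Delta_E(\pi,u)=\Delta_{E'}(\pi,u)$, and the truncation of a simple module is simple or zero. If $S_\pi(E')\neq0$, then $\mathfrak{tr}\,L_E(\pi,u)$ contains $S_\pi(E'^*)\otimes\C_\vartheta$ and so is nonzero. Thus $\mathfrak{tr}\,L_E(\pi,u)=L_{E'}(\pi,u)$ in all cases.

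For columns $\pi=(1^t)$ and $\pi'=(1^{t'})$ with $0\le t,t'\le k$, it follows that
$$
[\Delta_{E'}(\pi',u'):L_{E'}(\pi,u)]=[\Delta_E(\pi',u'):L_E(\pi,u)]
$$
for both choices of $E'$. Choose $\vartheta=c-(\rho,\ep_1)$, with $\rho$ taken for $(1,\bv)$. For $E'=\C^{0|1}$, the column $(1^t)$ gives the odd letter $c+t$. For $E'=\C^{k|0}$, it gives the highest weight $(\vartheta^{k-t},(\vartheta-1)^t)$, which by \eqref{rho} is the block $\overline{c+t}$.
\end{proof}

\subsection{Moving a block}
We need an even counterpart of \eqref{odd}. Suppose that the positions $p,\ldots,p+k$ are even, and let $\fm=\fh+\gl_{k+1}$ be the corresponding Levi subalgebra. Let $w$ be the cycle that moves the letter in position $p$ to position $p+k$.

Let $K$ and $K'$ be the spans of the classes of the simple modules that are block-dominant for the blocks $\{p+1,\ldots,p+k\}$ and $\{p,\ldots,p+k-1\}$, respectively. Then $K^0=K\cap K'$ is spanned by the simple modules that are locally finite over $\fm$.

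\begin{lem}\label{move}
The operator $w*$ induces an isomorphism $K/K^0\to K'/K^0$ that takes classes of simple modules to classes of simple modules. For $x\in Y$, it sends
\begin{align*}
L(\ldots,z,\bar x,\ldots)&\mapsto L(\ldots,\bar x,z,\ldots)
&&\text{if } z\in Y\setminus\{x\}\text{ or }z\notin x+\Z,\\
L(\ldots,x,\bar x,\ldots)&\mapsto L(\ldots,\overline{x+1},x+1,\ldots)
&&\text{if } x+1\in Y,
\end{align*}
and these classes are nonzero in the quotients.
\end{lem}

\begin{proof}
Lemma~\ref{twist} applies to $w$ and $w^{-1}$, over $\fg$ and over $\fm$. We begin with the parabolic categories of $\fm$ for the two blocks, whose structure is well known. The parabolic Verma modules of singular or non-integral weight are simple.

A regular integral orbit is given by letters $y_0>\cdots>y_k$. Let $\Delta_i$ be the parabolic Verma module in which $y_i$ stands in front of the block, and let $\Delta_i'$ be the one in which it stands behind the block. Let $L_i$ and $L_i'$ be their simple quotients. There are exact sequences
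$$
0\to L_{i+1}\to\Delta_i\to L_i\to0,\qquad 0\to L'_{i-1}\to\Delta'_i\to L'_i\to0,
$$
where $L_{k+1}=L'_{-1}=0$. The only finite-dimensional module among these is $L_0=L'_k$.

The parabolic Verma modules for the first block are free over $U(\fa)$. So $H^j_w(L_{i+1})\cong H_w^{j-1}(L_i)$ for $j<k$. Also $H^0_w(L_0)\cong L_0$, and the other cohomology of $L_0$ vanishes. Hence, on the whole parabolic category of $\fm$, the functors $H^j_w$ with $j<k$ take finite-dimensional values. The right exact functor $H^k_w$ sends a parabolic Verma module to a module with the character of one for the second block. So it takes values in the second parabolic category. Since $w*[\Delta_i]=[\Delta'_i]$, induction on $i$ gives
\begin{equation}\label{levi}
w*[L_i]\equiv[L'_{i-1}]\pmod{\Z[L_0]}\qquad\text{for }i\ge1.
\end{equation}

A simple $\fg$-module $L$ with class in $K$ is a union of $\fm$-modules from the first parabolic category. Therefore $[H^j_w(L)]\in K^0$ for $j<k$, and $[H^k_w(L)]\in K'$. Thus $w*[L]\equiv[H_w^k(L)]$ modulo $K^0$, and $w*$ preserves $K^0$. The same argument applies to $w^{-1}$. We obtain mutually inverse maps between $K/K^0$ and $K'/K^0$, and both have nonnegative integer matrices in the bases of simple modules. These must be permutation matrices.

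To identify the permutation, choose $h$ in the center of $\fm$ that takes positive integer values on all positive roots outside $\fm$. The top $h$-eigenspace of $L(\xi)$ is the simple $\fm$-module $L_\fm(\xi)$, and $H^k_w$ commutes with taking $h$-eigenspaces. So if $L_\fm(\xi')$ is a composition factor of $H^k_w(L_\fm(\xi))$, then $L(\xi')$ is a composition factor of $H^k_w(L(\xi))$. The first formula now follows from the singular and non-integral cases, and the second from \eqref{levi}.
\end{proof}

\begin{prop}\label{inner}
Let $\bs=(0^a,1,\bv)$. Let $f=(z,x,u)$ and $g=(z',x',u')$, where $z,z'\in\C^a$. Suppose that $x,x',x+a\in Y$, and that every letter of $z$ in $x+\Z$ lies in $Y$. Then
$$
[M(g):L(f)]=[\Delta(z',\bar x',u'):L(z,\bar x,u)],
$$
where the right side is taken for the parity sequence $(0^{a+k},\bv)$.
\end{prop}

\begin{proof}
We use induction on $a$. The case $a=0$ is Lemma~\ref{outer}. For $a>0$, apply the odd reflection in positions $a$ and $a+1$ to the left side, and apply Lemma~\ref{move} with $p=a$ to the right side. Neither multiplicity changes.

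The class of the Verma module, or of the parabolic Verma module, is rewritten by swapping $z'_a$ with $x'$, or with $\bar x'$. By \eqref{odd} and Lemma~\ref{move}, the labels of the two simple modules change by the same rule. The new odd letter of $f$ is $x$ or $x+1$, so the hypotheses hold with $a-1$ in place of $a$.
\end{proof}

\subsection{Decomposition numbers}
Let $R$ be a positive integer. Define $\hat f$ by \eqref{hat}, with the inserted lists as blocks.

\begin{thm}\label{decomp}
If $f$ and $g$ have the same pattern and $\|f\|,\|g\|\le R$, then
$$
[M(g):L(f)]=[\Delta(\hat g):L(\hat f)].
$$
\end{thm}

\begin{proof}
Choose integers $R=R_0<R_1<\cdots<R_n$ successively. At step $j$, replace the leftmost remaining odd letter $x$ by $\bar x$, where $Y=\{y\in x+\Z:|\re y|\le R_j\}$. Take $R_j-R_{j-1}$ greater than the number of letters to the left of $x$. Then Proposition~\ref{inner} applies. By \eqref{parab}, it may be applied term by term to the parabolic Verma module obtained in the previous steps.

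After $n$ steps, $[M(g):L(f)]=[\Delta(\check g):L(\check f)]$ for two words $\check f$ and $\check g$ of an orthogonal Lie algebra. They have the same large letters in the same positions, and deleting these gives $\hat f$ and $\hat g$. Now apply Lemma~\ref{delete}.
\end{proof}

\section{Proof of the main result}\label{pf}

Let $n\ge1$. Since $\sigma=1$ for odd $d$, the following theorem contains both parts of Theorem~\ref{main1}.

\begin{thm}\label{Main}
Let $R$ be an integer with $\|f\|\le R$ and $\|g\|\le R-b$. Then $f\preceq g$ if and only if $\hat f$ and $\hat g$ have the same length and $\hat f\preceq\hat g$.
\end{thm}

\subsection{Mixed tensors}
Fix a finite set of cosets $C\in\C/\Z$ that is closed under negation and contains the cosets of all letters of $f$ and $g$. Let $V_C$ have the basis $v_y$, for $y\in C$ with $|\re y|\le R$, and put $k_C=\dim V_C-1$. Then $k_C=k_{-C}\ge2R-1>m$. Let $V=\bigoplus_CV_C$, and define $t\in\operatorname{End}V$ by $tv_y=v_{-y}$.

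Let $N$ be the length of $\hat f$, and let $\widehat W$ be the group $\tW$ of the corresponding orthogonal Lie algebra. It is the full group of signed permutations of $N$ letters. We identify $v_{\xi_1}\otimes\cdots\otimes v_{\xi_N}\in V^{\otimes N}$ with $[M(\xi)]$. Then $\widehat W$ acts on $V^{\otimes N}$ by permuting the factors and applying $t$ to them.

Let $\bC=(C_1,\ldots,C_r)$ be a pattern that is $\tW$-conjugate to the pattern of $f$. Let $\T_\bC\subseteq\T$ be spanned by the $v_h$ with $h$ of pattern $\bC$ and $\|h\|\le R$. Define
$$
\iota_\bC:\T_\bC\to V^{\otimes N},\qquad v_h\mapsto[\Delta(\hat h)].
$$
On an odd letter $x\in C$, this map inserts the wedge product $\omega_x\in\Lambda^{k_C}V_C$ of the $v_y$ with $y\ne x$, taken in decreasing order. The $\omega_x$ form a basis of $\Lambda^{k_C}V_C$.

So the image of $\iota_\bC$ is the image of the orthogonal projection $\pi_\bC$ that first selects the pattern of the words $\hat h$ and then applies $\mathbf a$. The classes $[L(\hat h)]$ form another basis of this image. Theorem~\ref{decomp} says that
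\begin{equation}\label{coef}
\text{the coefficient of $[L(\hat h)]$ in $\iota_\bC(v)$ is $\langle p_h,v\rangle$}
\end{equation}
for all $v\in\T_\bC$ and all $h$ of pattern $\bC$ with $\|h\|\le R$.

Let $H$ be the centralizer of $t$ in $\prod_CGL(V_C)$. It is a product of general linear groups. There is one factor for each pair $C\ne-C$, and one for each eigenspace of $t$ in $V_C$ when $C=-C$. Thus $\operatorname{Hom}_H(V_C,V_{C'})$ is spanned by the identity (if $C'=C$) and $t$ (if $C'=-C$). The action of $H$ on $V^{\otimes N}$ commutes with $\widehat W$ and with $\pi_\bC$. We make $\T_\bC$ into an $H$-module through $\iota_\bC$.

\begin{lem}\label{key}
Let $\bC$ and $\bC'$ be the patterns of $f$ and $g$, and suppose that they are $\tW$-conjugate. If $A:\T_{\bC'}\to\T_\bC$ is $H$-equivariant, then $Ap_g$ is a linear combination of the vectors $wp_g$ with $w\in\tW$.
\end{lem}

\begin{proof}
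Note that $p_g\in\T_{\bC'}$, by Lemma~\ref{norm} and the bound $\|g\|\le R-b$. There is an isomorphism
$$
\Lambda^{k_C}V_C\cong V_C^*\otimes\det V_C,\qquad\omega_x\mapsto(-1)^{j(x)}v_x^*,
$$
where $j(x)$ is the number of basis indices of $V_C$ above $x$. Therefore $\T_\bC$ is the tensor product of the $V_{C_i}$ over the even positions, the $V_{C_i}^*$ over the odd positions, and a character of $H$. Since $\det V_C=\det V_{-C}$ on $H$, the same character occurs for $\T_{\bC'}$.

By the first fundamental theorem of invariant theory for general linear groups, $A$ is a linear combination of maps of two kinds.

A map of the first kind permutes the even factors, permutes the odd factors, and applies $t$ or its transpose to some of them. Since $j(x)+j(-x)=k_C$, it agrees up to an overall sign with an element of $\tW$.

A map of the second kind factors through the contraction of an even factor with an odd factor, given by $v_y\otimes\omega_x\mapsto(-1)^{j(x)}\delta_{y,\pm x}$. Such a contraction annihilates $p_g$ by Lemma~\ref{traceless}.
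\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
Let $\bC$ and $\bC'$ be the patterns of $f$ and $g$. Define $q_f\in\T_\bC$ by $\iota_\bC(q_f)=[L(\hat f)]$. By \eqref{coef}, $\langle p_h,q_f\rangle=\delta_{h,f}$ whenever $\|h\|\le R$.

Every $h$ that contributes to \eqref{dual} satisfies $h\preceq g$. So $\|h\|\le R$ by Lemma~\ref{norm}. It follows that
\begin{equation}\label{pair}
\langle w^{-1}p_g,q_f\rangle=c_{gf}(w)\qquad\text{for all }w\in\tW .
\end{equation}

Suppose that $f\preceq g$. By Proposition~\ref{crit}, $c_{gf}(w)\ne0$ for some $w\in\tW$. Then $w\bC=\bC'$, so $\hat f$ and $\hat g$ have the same length. Lift $w$ to $\hat w\in\widehat W$ by letting it move whole blocks, and by letting the sign change of an odd letter negate and reverse its block. Then $\hat w\iota_\bC=\iota_{\bC'}w$ on $\T_\bC$. By \eqref{coef} and \eqref{pair},
\begin{equation}\label{lift}
c_{\hat g\hat f}(\hat w)=\langle p_g,wq_f\rangle=c_{gf}(w).
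\end{equation}
This is nonzero, so $\hat f\preceq\hat g$ by Proposition~\ref{crit}.

Conversely, suppose that $\hat f\preceq\hat g$. Then $\hat f$ and $\hat g$ are $\widehat W$-conjugate, by their central characters. If $f$ has $m_C$ even letters and $n_C$ odd letters in $C\cup-C$, then $\hat f$ has $m_C+k_Cn_C$ letters there. Since $m_C\le m<k_C$, this number determines $m_C$ and $n_C$. Hence $\bC$ and $\bC'$ are $\tW$-conjugate.

By Proposition~\ref{crit} and Lemma~\ref{pos}, there is $u\in\Z\widehat W$ such that $[L(\hat g)]$ occurs in $\pi_{\bC'}u\,[L(\hat f)]$. Put
$$
A=\iota_{\bC'}^{-1}\pi_{\bC'}u\,\iota_\bC:\T_\bC\to\T_{\bC'}.
$$
By \eqref{coef}, $\langle p_g,Aq_f\rangle\ne0$. The maps $\iota_\bC$ and $\iota_{\bC'}$ are isometries up to scalars. So the transpose $A^T$ is a scalar multiple of $\iota_\bC^{-1}\pi_\bC u^T\iota_{\bC'}$, where $u^T\in\Z\widehat W$ is obtained by inverting each group element in $u$. In particular, $A^T$ is $H$-equivariant.

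Lemma~\ref{key} gives $A^Tp_g=\sum_wa_ww^{-1}p_g$ for some $a_w\in\C$. By \eqref{pair},
$$
0\ne\langle A^Tp_g,q_f\rangle=\sum_{w\in\tW}a_wc_{gf}(w).
$$
Thus $c_{gf}(w)\ne0$ for some $w\in\tW$, and $f\preceq g$ by Proposition~\ref{crit}. \qed

\section{Classification by tableaux}\label{Tab}

Let $d$ be odd. We first recall the classical description of the primitive ideals of $U(\so_{2N+1})$.

Choose one coset $C$ from each pair $\{C,-C\}$ in $\C/\Z$, and let $\xi$ be a word for $\so_{2N+1}$.
\begin{itemize}
\item If $C=-C$, let $\xi_C$ be the subword formed by the letters in $C$. We regard it as an integral weight of type $B$.
\item If $C\ne-C$, let $\xi_C$ consist of the letters in $C$ read from left to right, followed by the negatives of the letters in $-C$ read from right to left. We regard it as a weight of type $A$.
\end{itemize}
The Coxeter group $W_\xi$ is the product of the corresponding Weyl groups. As in Section~\ref{KL}, write $\xi_C=y(\xi_C)\,\xi_C^-$.

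Let $\le_L$ be the Kazhdan--Lusztig left preorder, normalized so that the identity is the smallest element. The theorem of Joseph and Vogan (see \cite{Vo} and \cite[14.15, 16.4]{Ja}) states that $J(\xi)\subseteq J(\eta)$ if and only if $\xi_C^-=\eta_C^-$ and $y(\xi_C)\le_Ly(\eta_C)$ for all $C$.

In type $A$, let $Q(y)$ be the Robinson--Schensted recording tableau of $y$. In type $B$, let $Q(y)$ be the domino tableau of special shape that Garfinkle \cite{Ga} attaches to the left cell of $y$. It is computed by domino insertion followed by moving through open cycles. In both types, $Q(y)=Q(y')$ if and only if $y$ and $y'$ lie in the same left cell.

For a word $f$ of $\osp(d|2n)$ with $\|f\|\le R$, we set
$$
\mathbf Q_R(f)=\Big(\hat f_C^{\,-},\ Q\big(y(\hat f_C)\big)\Big)_C .
$$

\begin{thm}\label{tableaux}
Let $d$ be odd, and let $R\ge\max(\|f\|,\|g\|)+b$ be an integer.
\begin{enumerate}[\normalfont(i)]
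\item $J(f)\subseteq J(g)$ if and only if $\hat f_C^{\,-}=\hat g_C^{\,-}$ and $y(\hat f_C)\le_Ly(\hat g_C)$ for all $C$.
\item $J(f)=J(g)$ if and only if $\mathbf Q_R(f)=\mathbf Q_R(g)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{Main} and the theorem of Joseph and Vogan. Part (ii) follows by applying (i) in both directions.
\end{proof}

\begin{rem}\label{even}
Let $d$ be even. Theorem~\ref{Main} determines the poset of $\sigma$-orbits of primitive ideals. It decides whether $J(f)\subseteq J(g)$ whenever one of the two ideals is $\sigma$-stable. Together with the central characters, it also decides this whenever the central character of $L(g)$ is not $\sigma$-stable. In the remaining cases, Proposition~\ref{crit} and \eqref{lift} give a finite test in terms of classical Kazhdan--Lusztig polynomials: $J(f)\subseteq J(g)$ if and only if $c_{\hat g\hat f}(\hat w)\ne0$ for some $w\in W$ that takes the pattern of $f$ to that of $g$.

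The automorphism cannot be removed from Theorem~\ref{Main}. For $\osp(2|2)$, take $f=(\frac32,\frac12)$ and $g=-f$. These weights are typical and lie in different $W$-orbits, so $J(f)\ne J(g)$. Their Verma modules are simple, so $c_{gf}(-1)=c_{fg}(-1)=1$. The lift of $-1\in\tW$ changes $2R$ signs, and therefore lies in the Weyl group of $\so_{4R}$. By \eqref{lift} and Proposition~\ref{crit}, $J(\hat f)=J(\hat g)$.
\end{rem}

\end{document}
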